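# Global well-posedness of the Vlasov–Poisson–Boltzmann system with specular reflection and an outward wall field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hard-sphere Vlasov–Poisson–Boltzmann system with specular reflection in a smooth uniformly convex domain of $\mathbb R^3$. The normal component of the field at the wall is prescribed and points outward. We prove local well-posedness for large data. Near equilibrium we prove global existence, uniqueness and exponential convergence. Neither the external field nor the inhomogeneity of the equilibrium needs to be small. The main tool is a derivative estimate for the reflected characteristics which requires only a $C^1$ field.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^3$ be a bounded smooth convex domain with positive principal curvatures and outer normal $n$. For a function $\rho$ on $\Omega$ with mean $\bar\rho$, let $\mathcal G\rho$ be the mean-zero solution of $-\Delta\phi=\rho-\bar\rho$, $\partial_n\phi=0$. We consider the Vlasov–Poisson–Boltzmann (VPB) system

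$$\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F),\qquad E=-\nabla U-\nabla\mathcal G\!\int F\,dv,\tag{1.1}$$

$$F(t,x,v)=F(t,x,v-2(v\cdot n)n)\qquad(x\in\partial\Omega).\tag{1.2}$$

Functions satisfying (1.2) are called *specular*. The collision operator is $Q(F,G)=Q_+(F,G)-\nu[F]G$, where

$$Q_+(F,G)=\iint_{\mathbb R^3\times\mathbb S^2}|(v-u)\cdot\omega|F(u')G(v')\,d\omega\,du,\qquad \nu[F]=2\pi\int|v-u|F(u)\,du,$$

and $v'-v=u-u'=((u-v)\cdot\omega)\omega$. The potential $U\in C^\infty(\overline\Omega)$ satisfies the sign condition

$$h:=-\partial_nU>0\quad\text{on }\partial\Omega.\tag{1.3}$$

Thus $E\cdot n=h$ on the wall. This is the field considered by Cao [1]. It includes the model of Hwang and Velázquez [13], in which $E=-\nabla\varphi$, $-\Delta\varphi=\int F\,dv$ and $-\partial_n\varphi=h>0$.

For each mass $\mathsf m>0$ there is an equilibrium

$$F_*=e^{-\mathcal H},\qquad \mathcal H=\tfrac12|v|^2+\Phi(x).$$

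Here $\Phi=U+\psi$, where $-\Delta\psi=(2\pi)^{3/2}e^{-U-\psi}-\mathsf m/|\Omega|$ and $\partial_n\psi=0$. This problem has ordered constant sub- and supersolutions, and hence a smooth solution. We fix $F_*$ and write

$$f=F-F_*,\qquad \rho=\int f\,dv,\qquad j=\int vf\,dv,\qquad \phi=\mathcal G\rho,\qquad E=-\nabla\Phi-\nabla\phi .$$

### 1.2 Previous results

Guo [10] constructed global solutions of VPB near Maxwellians on the torus. Mischler [17] constructed renormalized solutions in bounded domains, without uniqueness.

Unique global solutions in convex domains are known for boundary conditions other than (1.2). Cao, Kim and Lee [3] treated diffuse reflection, and Li and Wang [16] extended this to soft potentials. Chen and Jin [4] treated inflow data with a small external field satisfying a sign condition. Cao [1] used (1.3) to obtain local weighted $W^{1,\infty}$ solutions for diffuse reflection.

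For specular reflection, the known results omit or change one part of the system.

* **No self-consistent field.** Global stability is due to Guo [11] for analytic convex domains, and to Kim and Lee [15] for smooth convex domains with a small prescribed potential. Weighted $C^1$ estimates are due to Guo, Kim, Tonon and Trescases [12] without a field. Cao [2] proved them locally in time for a prescribed field $E\in C^2_{t,x}$ with $E\cdot n>0$.
* **No collisions.** Hwang and Velázquez [13] solved the Vlasov–Poisson system for data that are constant near the grazing set. Collisions do not preserve this condition.
* **Regularizing collisions.** Dong, Guo and Ouyang [7] treated the Landau operator. Deng [5] treated non-cutoff operators in unions of cubes.

To my knowledge, well-posedness of (1.1)–(1.2) in a general convex domain was open, even locally in time. The estimate of [2] cannot be iterated: it requires $E\in C^2$, but returns only a Hölder continuous density.

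### 1.3 Results

Fix $d\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near the wall. Put $\langle v\rangle=(1+|v|^2)^{1/2}$ and

$$p=v\cdot\nabla d,\qquad \alpha=\Big(d+\frac{p^2}{\langle v\rangle^2}\Big)^{1/2},\qquad \|G\|_\beta=\|e^{\beta|v|^2}G\|_{L^\infty}.$$

The set $\mathcal P=\{\alpha>0\}$ is $\overline\Omega\times\mathbb R^3$ with the grazing set removed. We assume that $F_0\ge0$ is specular and locally Lipschitz on $\mathcal P$, and that for some $R\ge1$

$$\|F_0\|_\beta<\infty,\qquad \|\alpha^{3/2}\nabla_xF_0\|_\beta+\|\alpha^{1/2}\nabla_vF_0\|_\beta\le R.\tag{1.4}$$

A *weak solution* on $[0,T]$ is a function $F\ge0$ with $\sup_t\|F(t)\|_{\beta'}<\infty$ for some $\beta'>0$, which satisfies (1.1) and the initial condition against all specular test functions in $C_c^1([0,T)\times\overline\Omega\times\mathbb R^3)$.

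**Theorem 1 (large data).** Assume (1.4) with some $\beta>0$. Then (1.1)–(1.2) has a unique weak solution on some interval $[0,\tau]$. It is locally Lipschitz on $[0,\tau]\times\mathcal P$, its field belongs to $C^1([0,\tau]\times\overline\Omega)$, and

$$\sup_{t\le\tau}\big(\|\alpha^{5/2}\nabla_xF(t)\|_{\beta/4}+\|\alpha^{3/2}\nabla_vF(t)\|_{\beta/4}\big)<\infty .$$

Let $\mathcal K$ be the space of rigid fields $b(x)=b_0+b_1\times x$ that are tangent to $\partial\Omega$ and satisfy $b\cdot\nabla\Phi=0$. It is trivial unless $\Omega$ and $\Phi$ have a common axis of symmetry. We require $F_0$ to have the mass, energy and angular momentum of $F_*$:

$$\iint f_0=0,\qquad \iint\mathcal Hf_0+\tfrac12\|\nabla\phi_0\|_{L^2}^2=0,\qquad \iint(b\cdot v)f_0=0\quad(b\in\mathcal K).\tag{1.5}$$

These conditions are necessary for convergence to $F_*$.

**Theorem 2 (global stability).** Let $\frac14<\beta<\frac12$. There are $\varepsilon_*,c,C>0$, depending only on $\Omega,\Phi,\beta$, with the following property. Assume (1.4), (1.5) and

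$$\|F_0-F_*\|_\beta\le\varepsilon\le\tfrac12,\qquad \varepsilon\log(R/\varepsilon)\le\varepsilon_* .$$

Then (1.1)–(1.2) has a unique global weak solution, and for all $t\ge0$

$$\|F(t)-F_*\|_\beta\le C\varepsilon e^{-ct},\qquad \|\nabla_{t,x}\nabla\phi(t)\|_{L^\infty}\le C\varepsilon\log(R/\varepsilon)\,e^{-ct},$$

$$\|\alpha^{5/2}\nabla_xF(t)\|_{\beta/4}+\|\alpha^{3/2}\nabla_vF(t)\|_{\beta/4}\le Re^{C(1+t)^3}.$$

The proofs also apply with $\mathcal G=0$. They then give global stability for the specular Boltzmann equation with an arbitrarily large potential satisfying (1.3), whereas [15] requires a small potential. The case $h\equiv0$ and the Dirichlet condition for $\phi$ are not covered.

### 1.4 Method

We start from the key idea of [1]. Under (1.3), the kinetic distance $\alpha$ is almost conserved, even at small velocities, and it does not depend on the self-consistent field. Integration in velocity and then along a trajectory converts the nonlocal singularity of the collision term into a power of $\alpha$. Earlier forms of these tools appear in [9, 12, 13].

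The new step is to carry this idea over to the *linearized* flow. The acceleration that presses a particle against the wall is a smooth function of its tangential position and momentum, independent of $\phi$. It therefore has two bounded derivatives along trajectories when $E$ is only $C^1$. This yields a norm on tangent vectors that is almost conserved through arbitrarily many reflections (Lemma 3).

For decay we follow Guo's $L^2$–$L^\infty$ method [11]. The required nondegeneracy comes from the discreteness of conjugate points, as in Kim's work on the torus [14]. The stability argument, and the interpolation between a decaying low norm and a growing high norm, are adapted from [3].

## 2. The specular flow

Call $E\in C^1(I\times\overline\Omega)$ *admissible* if it is a gradient in $x$ and $E\cdot n=h$ on $\partial\Omega$. In this section

$$|I|\le1,\qquad |E|\le B,\qquad |\nabla_{t,x}E|\le M,\qquad M\ge1.$$

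Constants may depend on $\Omega,h,B$, but **not on $M$**. We write $Z(s;t,z)=(X,V)$ for the solution of $\dot X=V$, $\dot V=E$, with specular reflection, that equals $z=(x,v)$ at time $t$.

Near the wall write $x=\pi-y\,n(\pi)$, with $\pi\in\partial\Omega$ and $y=d(x)$, and write $v=v_\parallel-p\,n(\pi)$. Let $S=dn(\pi)>0$ be the shape operator, and set

$$\eta=(1-yS)v_\parallel,\qquad g=h(\pi)+\eta\cdot S\eta .$$

Extend $\eta$ and $g$ to all $x$ by multiplying them by a cutoff equal to one near the wall.

For a tangent vector $\delta z=(\delta x,\delta v)$, denote by $\delta d,\delta p,\delta\eta$ the corresponding differentials. Define

$$N_z(\delta z)=|\delta x|+\frac{\alpha|\delta v|+|\delta\eta|}{\langle v\rangle}+\frac{|p\,\delta p+g\,\delta d|}{\langle v\rangle^2\alpha}.$$

We have $|p|\le\langle v\rangle\alpha$, $|g|\le C\langle v\rangle^2$ and $|\delta p|+|\delta\eta|\le C(\langle v\rangle|\delta x|+|\delta v|)$. Hence

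$$|\delta x|+\frac{\alpha|\delta v|}{\langle v\rangle}\le N_z(\delta z)\le C\Big(\frac{|\delta x|}{\alpha}+\frac{|\delta v|}{\langle v\rangle}\Big).\tag{2.1}$$

**Lemma 3.** Let $z\in\mathcal P$ and $\lambda=\langle v\rangle$. The trajectory $Z(s)=Z(s;t,z)$ exists on $I$, stays in $\mathcal P$, and has finitely many reflections. Let $J\subset I$ be an interval with $\lambda|J|\le1/M$, and let $s,s'\in J$. Then:

(a) $\alpha(Z(s))\le C\alpha(Z(s'))$.

(b) If $s,s'$ are not reflection times, every variation $\delta Z=\partial_zZ\,\delta z$ satisfies $N_{Z(s)}(\delta Z(s))\le CN_{Z(s')}(\delta Z(s'))$.

(c) $\displaystyle\lambda\int_J(\alpha^{3/2}d^{-3/4})(Z(s))\,ds\le C(\lambda|J|)^{1/4}$.

*Proof.* Since $\big||V(s)|-|v|\big|\le B|t-s|$, we have $\langle V(s)\rangle\sim\lambda$. Use the time $\sigma=\lambda s$. Divide $V,p,\eta$ by $\lambda$, and divide $E,g$ by $\lambda^2$. We keep the same letters, and dots now denote $d/d\sigma$. The rescaled velocity is bounded, $\alpha^2\sim d+p^2$, and $J$ has length $\ell\le1/M$.

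*Equations near the grazing set.* Fix a small $\alpha_0\le\frac12$ and consider the region $\alpha\le\alpha_0$. In a chart $\pi=\pi(q)$, the momenta conjugate to $(y,q^i)$ are $p$ and $\eta_i=\eta\cdot\partial_i\pi$. The kinetic energy is $\frac12p^2+\frac12|(1-yS)^{-1}\eta|^2$. Hamilton's equations give

$$\dot p=-\eta\cdot S(1-yS)^{-3}\eta-E\cdot n(\pi),$$

and the equations for $\zeta=(q^1,q^2,\eta_1,\eta_2)$ do not contain $p$. Since $E\cdot n$ is prescribed on the wall, the system has the form

$$\dot y=p,\qquad \dot p=-g(\zeta)+b(\sigma,y,\zeta),\qquad \dot\zeta=Y(\sigma,y,\zeta),\qquad b(\sigma,0,\zeta)=0.\tag{2.2}$$

Here $Y=O(1)$, and the first derivatives of $b$ and $Y$ are $O(M)$. In particular $|b|\le CMy$.

The function $g(\zeta)$ has bounded derivatives of all orders. Moreover $g\sim1$. Indeed, before rescaling, (1.3) and convexity give

$$g\ge c(1+|V_\parallel|^2)\ge c(1-\alpha_0^2)\langle V\rangle^2.$$

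A reflection changes only the sign of $p$. Thus $\dot g=\nabla g\cdot Y$ is continuous, and

$$|\dot g|\le C,\qquad |\ddot g|\le CM.\tag{2.3}$$

Only $O(1)$ changes of chart are needed on $J$, so we work in one chart.

*Proof of (a).* In the region $\alpha\le\alpha_0$, the quantity $\mathsf e=\frac12p^2+gy\sim\alpha^2$ is unchanged by reflections. It satisfies

$$|\dot{\mathsf e}|=|pb+\dot gy|\le CM\mathsf e .$$

Since $\alpha$ is bounded and continuous along the trajectory, (a) follows for as long as the trajectory exists. At a reflection $|p|\sim\alpha$, and between reflections $|\dot p|\le C$. So consecutive reflections are at least $c\alpha$ apart. This also proves the first assertion of the lemma. Below, $\bar\alpha$ denotes one fixed value of $\alpha$ on $J$.

*Proof of (b).* By (a), either $\alpha\ge c$ on $J$ or $\alpha\le\alpha_0$ on $J$.

In the first case $N\sim|\delta x|+|\delta v|$, and there are $O(1)$ reflections. Between them the variation grows by a factor at most $e^{CM\ell}\le C$. At a reflection, the variation of the hitting time is $O(|\delta x|)$, and the jump relations involve $E$ but not its derivatives. So each reflection costs a factor $C$.

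In the second case, put

$$A=p\,\delta p+g\,\delta y,\qquad \Theta=p\,\delta y-2y\,\delta p .$$

These relations invert as

$$2\mathsf e\,\delta y=p\Theta+2yA,\qquad 2\mathsf e\,\delta p=pA-g\Theta.\tag{2.4}$$

Consequently

$$N\sim|\delta\zeta|+|\delta y|+\bar\alpha|\delta p|+|A|/\bar\alpha\sim|\delta\zeta|+(|A|+|\Theta|)/\bar\alpha.\tag{2.5}$$

At a reflection the hitting time varies by $-\delta y^-/p^-$. Hence

$$\delta\zeta^+=\delta\zeta^-,\qquad \delta y^+=-\delta y^-,\qquad \delta p^+=-\delta p^--2g\,\delta y^-/p^- .$$

It follows that $\delta\zeta$, $A$ and $\Theta$ are continuous across reflections.

Between reflections, (2.2) shows that $\frac d{d\sigma}\delta\zeta$ and $r:=\frac d{d\sigma}\delta p$ are $O(MN)$. Direct differentiation gives

$$\dot A=\dot g\,\delta y+b\,\delta p+pr=\dot g\,\delta y+O(M\bar\alpha N),$$

$$\dot\Theta=-A+b\,\delta y-2yr=O(M\bar\alpha N).$$

The term $\dot g\,\delta y$ is too large by a factor $1/\bar\alpha$. To remove it, let $W=y\Theta/(2\mathsf e)$. This function is continuous and $|W|\le C|\Theta|$. By (2.4),

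$$\dot W=\delta y-\frac{yA}{\mathsf e}+\frac{y\dot\Theta}{2\mathsf e}-\frac{y\Theta\dot{\mathsf e}}{2\mathsf e^2}=\delta y+O(M\bar\alpha N).$$

By (2.3), therefore, $\frac d{d\sigma}(A-\dot gW)=O(M\bar\alpha N)$. The quantity

$$\widetilde N=|\delta\zeta|+(|A-\dot gW|+|\Theta|)/\bar\alpha$$

is continuous, is comparable to $N$ by (2.5), and satisfies $|d\widetilde N/d\sigma|\le CM\widetilde N$ almost everywhere. Gronwall's lemma proves (b).

*Proof of (c).* Throughout $\Omega$ we have $\dot d=p$ and $d+p^2\sim\bar\alpha^2$, and $|p|$ is $C$-Lipschitz in $\sigma$. Divide $J$ into as few equal pieces as possible of length $\ell'\le c\bar\alpha$, with $c$ small.

On each piece, either $d\gtrsim\bar\alpha^2$ throughout or $|p|\gtrsim\bar\alpha$ throughout. In the latter case $p$ can change sign only by jumping from negative to positive. In both cases $d\gtrsim\bar\alpha|\sigma-\sigma_0|$, where $\sigma_0$ minimizes $d$ on the piece.

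So each piece contributes at most $C\bar\alpha^{3/4}\ell'^{1/4}$. If there is one piece, this is at most $C\ell^{1/4}$. Otherwise $\ell'\sim\bar\alpha$, and the total is at most $C\ell\le C\ell^{1/4}$. ∎

Iterating (a) and (b) gives

$$\frac{\alpha(z)}{\alpha(Z(s))}+\frac{N_{Z(s)}(\delta Z(s))}{N_z(\delta z)}\le Ce^{CM\lambda|t-s|}.\tag{2.6}$$

For $\varpi\ge M$, summing (c) over intervals of length $1/(\varpi\lambda)$ gives

$$\lambda\int_0^te^{-\varpi\lambda(t-s)/2}(\alpha^{3/2}d^{-3/4})(Z(s))\,ds\le C\varpi^{-1/4}.\tag{2.7}$$

All reflections are transversal. Hence the flow is continuous on $\mathcal P$ once reflected velocities are identified, and it is $C^1$ away from reflection times. The motion between reflections is Hamiltonian, and reflection preserves the restriction of $v\cdot dx-\frac12|v|^2dt$ to $\{x\in\partial\Omega\}$. So the flow is symplectic and preserves Lebesgue measure.

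## 3. Collision and elliptic estimates

We write $k$ for any kernel of the form

$$k(v,u)=\frac1{|v-u|}\exp\Big(-c|v-u|^2-c\Big(v\cdot\frac{v-u}{|v-u|}\Big)^2\Big),\qquad c>0.$$

Polar coordinates show that

$$\langle v\rangle\!\int k\,du+\int k^2\,du+\int k\,dv\le C,\qquad \lim_{L\to\infty}\sup_v\int_{|u|>L}k\,du=0.\tag{3.1}$$

Conservation of energy in collisions gives

$$|Q_+(F,G)|\le C\langle v\rangle e^{-\beta|v|^2}\|F\|_\beta\|G\|_\beta,\qquad |\nu[F]|\le C\langle v\rangle\|F\|_\beta.\tag{3.2}$$

**Lemma 4.** Uniformly for $\theta$ in compact subsets of $(0,\beta)$,

$$e^{\theta|v|^2}\big(|Q_+(F,G)|+|Q_+(G,F)|+|F\nu[G]|\big)\le C\|F\|_\beta\int k(v,u)e^{\theta|u|^2}|G(u)|\,du.\tag{3.3}$$

For $r>0$ and $x\in\Omega$,

$$\int k(v,u)\,\alpha(x,u)^{-1-r}\,du\le C_r\langle v\rangle\, d(x)^{-r/2}.\tag{3.4}$$

*Proof.* For hard spheres $Q_+$ is symmetric, and Carleman's representation reads

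$$Q_+(F,G)(v)=2\int\frac{G(u)}{|v-u|}\int_{\xi\perp(v-u)}F(v+\xi)\,d\xi\,du .$$

Put $s=v\cdot(v-u)/|v-u|$. The inner integral is bounded by $C\|F\|_\beta e^{-\beta s^2}$, and $|v|^2-|u|^2=s^2-(s-|v-u|)^2$. This gives (3.3) for the gain terms. For the last term, use $|v-u|e^{-(\beta-\theta)|v|^2-\theta|u|^2}\le Ck(v,u)$.

Estimate (3.4) is clear away from the wall. Near the wall $|\nabla d|=1$, and

$$\alpha(x,u)^2\ge\tfrac12\langle v-u\rangle^{-2}\big(d+(u\cdot\nabla d)^2/\langle v\rangle^2\big).$$

Powers of $\langle v-u\rangle$ are absorbed by $k$, and the integral of $k(v,\cdot)$ over any plane is bounded. What remains is

$$\int_{\mathbb R}(d+s^2/\langle v\rangle^2)^{-(1+r)/2}\,ds=C_r\langle v\rangle d^{-r/2}.\qquad∎$$

We use classical facts about the Neumann problem in a smooth domain. The kernel of $\nabla\mathcal G$ is $O(|x-x'|^{-2})$, so

$$\|\nabla\mathcal G\rho\|_{L^\infty}\le C\|\rho\|_{L^4},\qquad \|\nabla\mathcal G\rho\|_{L^{7/5}}\le C\|\rho\|_{L^1}.\tag{3.5}$$

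Let $\mathbb Q$ be the $L^2(\Omega)$-orthogonal projection onto gradient fields. The operators $\nabla^2\mathcal G$ and $\mathbb Q$ are bounded on $L^2$ and on $C^\gamma(\overline\Omega)$ for $0<\gamma<1$. Off the diagonal their kernels are $O(|x-x'|^{-3})$. This gives an inequality of Beale–Kato–Majda type.

**Lemma 5.** Let $\mathcal T$ be $\nabla^2\mathcal G$ or $\mathbb Q$. If $\|\psi\|_{L^\infty}\le\varepsilon\le\frac12$ and $\|\psi\|_{C^{1/4}}\le R$ with $R\ge1$, then $\|\mathcal T\psi\|_{L^\infty}\le C\varepsilon\log(R/\varepsilon)$.

*Proof.* Fix $x$ and put $r=(\varepsilon/R)^4$. Take a standard cutoff $\chi$ equal to one on $B(x,r)$ and supported in $B(x,2r)$. The kernel bound gives $|\mathcal T((1-\chi)\psi)(x)|\le C\varepsilon\log(1/r)$. Comparing $\mathcal T(\chi\psi)(x)$ with its average over $\Omega\cap B(x,r)$ gives

$$|\mathcal T(\chi\psi)(x)|\le Cr^{-3/2}\|\chi\psi\|_{L^2}+Cr^{1/4}\|\chi\psi\|_{C^{1/4}}\le C\varepsilon.\qquad∎$$

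## 4. Local theory

We measure derivatives in the norm dual to $N$:

$$|DG|(z)=\sup_{N_z(\delta z)\le1}|\nabla G(z)\cdot\delta z|,\qquad [G]_\theta=\big\|\alpha^{3/2}|DG|\big\|_\theta .$$

By (2.1),

$$c\big(\alpha|\nabla_xG|+\langle v\rangle|\nabla_vG|\big)\le|DG|\le|\nabla_xG|+\langle v\rangle\alpha^{-1}|\nabla_vG|.\tag{4.1}$$

In particular, (1.4) implies $[F_0]_{\beta/2}\le CR$.

Call a weak solution *regular* if it is specular and locally Lipschitz on $[0,T]\times\mathcal P$, its field is admissible, and $\sup_t[F(t)]_\theta<\infty$ for some $\theta>0$. A regular solution satisfies the equation along almost every characteristic, and hence along every characteristic by continuity.

**Lemma 6.** A regular solution $F$ coincides with every weak solution $\tilde F$ that has the same initial datum.

*Proof.* The difference $G=\tilde F-F$ solves

$$(\partial_t+v\cdot\nabla_x+\tilde E\cdot\nabla_v+\nu[\tilde F])G=(E-\tilde E)\cdot\nabla_vF+Q_+(G,F+\tilde F)-\nu[G]F.\tag{4.2}$$

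We use Mischler's trace theorem [18]. It states that a bounded solution $G$ of a Vlasov equation, with field in $L^1_tW^{1,1}_x$ and source in $L^1_{\rm loc}$, has a trace $\gamma G$. Moreover, Green's formula holds for Lipschitz functions $\Psi(G)$, with trace $\Psi(\gamma G)$. The theorem applies because $\tilde E\in L^\infty_tW^{1,2}_x$. The weak formulation makes $\gamma G$ specular, so $|G|$ has zero boundary flux against radial weights.

Take $\omega=\exp(\vartheta(2-t/T)|v|^2)$ with $\vartheta>0$ small. Then $(\partial_t+\tilde E\cdot\nabla_v)\omega\le C\omega$. By (3.1) and (3.3), the last two terms of (4.2) are bounded in $L^1(\omega)$ by $C\|\omega G\|_{L^1}$.

By (4.1), and (3.4) with $v=0$,

$$\int\omega|\nabla_vF|\,dv\le Cd^{-1/4}\in L^{7/2}(\Omega).$$

By (3.5), the field term therefore obeys the same bound. Since $\nu[\tilde F]\ge0$, we obtain $\|\omega G(t)\|_{L^1}\le C\int_0^t\|\omega G\|_{L^1}\,ds$. Thus $G=0$. ∎

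When $\beta<\frac12$ we write $w=e^{2\beta\mathcal H}$ and $\|f\|=\|wf\|_{L^\infty}$. This norm is equivalent to $\|f\|_\beta$.

**Proposition 7.** Let $\beta>0$ and $\theta\in[\beta/4,\beta/2]$. Let $F_0\ge0$ be specular and locally Lipschitz on $\mathcal P$, with $\|F_0\|_\beta\le K$ and $[F_0]_\theta\le R$, where $R\ge1$.

(a) There is a regular solution on an interval $[0,\tau]$, with $\tau=\tau(K,R)$. With $C=C(K)$, it satisfies

$$[F(t)]_{\theta'}\le CR\,e^{1/(\theta-\theta')}\qquad(0<\theta'<\theta).\tag{4.3}$$

(b) Let $\beta<\frac12$. There is $\varepsilon_1>0$ with the following property. If $\|f_0\|\le\varepsilon\le\frac12$ and $\varepsilon\log(R/\varepsilon)\le\varepsilon_1$, then $\tau$ and $C$ may be chosen to depend only on $\Omega,\Phi,\beta$, and on $[0,\tau]$

$$\|f(t)\|\le2\varepsilon,\qquad \|\nabla_{t,x}\nabla\phi(t)\|_{L^\infty}\le C\varepsilon\log(R/\varepsilon).\tag{4.4}$$

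*Proof.* Put $F^0(t)=F_0$, and let $E^m$ be the field generated by $F^m$. Define $F^{m+1}$ by integrating

$$(\partial_t+v\cdot\nabla_x+E^m\cdot\nabla_v+\nu^m)F^{m+1}=Q_+^m,\qquad F^{m+1}(0)=F_0,\tag{4.5}$$

along the specular flow of $E^m$. Here $\nu^m=\nu[F^m]$ and $Q_+^m=Q_+(F^m,F^m)$.

We prove the bounds of Steps 1–3 by simultaneous induction. They include the admissibility of $E^m$, with fixed constants $B$ and $M$. The constants are chosen in the order $B,M,\varpi,\tau$. The functions $Q_+^m$ and $\nu^m$ are nonnegative, specular, and continuous by dominated convergence. Hence $F^{m+1}$ has the same three properties on $[0,\tau]\times\mathcal P$.

*Step 1: pointwise bounds.* In case (a), let

$$\bar F=K\exp\big(\beta-(\beta-\Lambda t)\langle v\rangle^2\big),\qquad \Lambda\tau\le\beta/4 .$$

If $F^m\le\bar F$, then $|E^m|\le B(K)$, and $Q_+^m\le C(K)\langle v\rangle\bar F$ by (3.2). For large $\Lambda=\Lambda(K)$, the function $\bar F$ is a supersolution of (4.5). So $F^{m+1}\le\bar F$.

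In case (b), we have $\dot{\mathcal H}=-v\cdot\nabla\phi^m$ along characteristics. Thus

$$\frac d{ds}(wf^{m+1})+\big(\nu[F^m]+2\beta v\cdot\nabla\phi^m\big)wf^{m+1}=w\Sigma[f^m],\tag{4.6}$$

where

$$\Sigma[f]=2Q_+(F_*,f)-\nu[f]F_*+Q_+(f,f)-(v\cdot\nabla\phi)F_* .$$

If $\|f^m\|$ is small, the damping coefficient in (4.6) is at least $\nu_0\langle v\rangle$ for a fixed $\nu_0>0$. By (3.2) and (3.3),

$$|w\Sigma[f]|\le C\int k(v,u)|wf|(u)\,du+C\langle v\rangle\|f\|^2+C\|\nabla\phi\|_{L^\infty}.\tag{4.7}$$

So $\sup_t\|f^m\|\le2\varepsilon$ implies $\sup_t\|f^{m+1}\|\le\varepsilon+C\tau\varepsilon+C\varepsilon^2\le2\varepsilon$, if $\tau$ and $\varepsilon_1$ are small.

In both cases, $\|F^m\|_{3\beta/4}+\|E^m\|_{L^\infty}\le B$ for a constant $B$ independent of $M$ and $R$.

*Step 2: derivatives.* Let $\varpi\ge M$ and $\tau\le1/\varpi$. Put

$$\omega_t(v)=e^{\theta|v|^2-\varpi t\langle v\rangle},\qquad R_m=\sup_{t\le\tau}\big\|\omega_t\alpha^{3/2}|DF^m(t)|\big\|_{L^\infty}.$$

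For $\partial=\partial_{x_i}$ or $\partial_{v_i}$, we have $\partial Q_+^m=2Q_+(\partial F^m,F^m)$ and $\partial\nu^m=\nu[\partial F^m]$. For velocity derivatives this follows from translation invariance.

Apply (4.1), (3.3), and (3.4) with $r=\frac32$ and $r=\frac12$. The kernel absorbs the factors $\langle v\rangle/\langle u\rangle$ and $e^{\varpi t(\langle u\rangle-\langle v\rangle)}\le e^{|u-v|}$. We obtain

$$\omega_t\big(|\nabla_xQ_+^m|+F^{m+1}|\nabla_x\nu^m|\big)\le CR_m\langle v\rangle d^{-3/4},$$

$$\omega_t\big(|\nabla_vQ_+^m|+F^{m+1}|\nabla_v\nu^m|\big)\le CR_md^{-1/4}.$$

Since $\alpha\ge d^{1/2}$, (4.1) gives

$$\omega_t\big(|DQ_+^m|+F^{m+1}|D\nu^m|\big)\le CR_m\langle v\rangle d^{-3/4}.\tag{4.8}$$

Along two characteristics $Z$ and $Z'$, the difference $\Delta=F^{m+1}(s,Z)-F^{m+1}(s,Z')$ satisfies

$$\dot\Delta+\nu^m(Z)\Delta=Q_+^m(Z)-Q_+^m(Z')-F^{m+1}(Z')\big(\nu^m(Z)-\nu^m(Z')\big).$$

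Join their endpoints at time $t$ by a short segment in $\Omega\times\mathbb R^3$. We estimate the differences on the right, and $\Delta(0)$, by integrating along the image of this segment under the flow.

Reflections cause no difficulty here. For each $s$, the points whose trajectories reflect at time $s$ lie locally on finitely many $C^1$ hypersurfaces. By the theorems of Sard and Fubini, almost every segment meets these hypersurfaces only finitely often, both for $s=0$ and for almost every $s$. The functions $F_0,Q_+^m,\nu^m$ are continuous and specular, so they have no jumps at these points. On the remaining arcs, their almost-everywhere derivative bounds apply by mollification, because $N$ and the majorants are continuous in the interior.

With $\lambda=\langle v\rangle$, we have $\omega_t(v)/\omega_s(V(s))\le Ce^{-(\varpi-C)\lambda(t-s)}$. Combine this with $\nu^m\ge0$, (2.6), (4.8) and (2.7). If $\varpi$ is a sufficiently large multiple of $M$, we find that $F^{m+1}(t)$ is locally Lipschitz and

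$$R_{m+1}\le CR+CR_m\sup_{t,z}\lambda\int_0^te^{-\varpi\lambda(t-s)/2}(\alpha^{3/2}d^{-3/4})(Z(s))\,ds\le C_0R+C_0\varpi^{-1/4}R_m .$$

Here $C_0\ge1$ does not depend on $M$. Taking also $\varpi\ge(2C_0)^4$ gives $R_m\le2C_0R$ for all $m$. Equation (4.5) then bounds $\partial_tF^{m+1}$. So the iterates are uniformly Lipschitz on compact subsets of $[0,\tau]\times\mathcal P$.

*Step 3: the field.* By Step 2 and (3.4),

$$|\nabla\rho^{m+1}|+|\nabla j^{m+1}|\le CRd^{-3/4}.$$

Two points at small distance $r$ can be joined by moving both inward by $r$ and then across. Integration along this path gives

$$\|\rho^{m+1}\|_{C^{1/4}}+\|j^{m+1}\|_{C^{1/4}}\le CR .$$

These moments are jointly continuous in $(t,x)$. By interpolation they are continuous in $t$ with values in $C^{1/8}(\overline\Omega)$. Testing (4.5) with functions of $x$ gives

$$\partial_t\nabla\phi^{m+1}=\mathbb Qj^{m+1}+\nabla\mathcal G\int\nu^m(F^m-F^{m+1})\,dv .$$

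Hence $E^{m+1}$ is admissible, and $|\nabla_{t,x}E^{m+1}|\le C_1R$ with $C_1\ge1$ independent of $M$. In case (a), we choose $M=C_1R$.

In case (b), Lemma 5 gives $|\nabla_{t,x}\nabla\phi^{m+1}|\le C\varepsilon\log(R/\varepsilon)\le1$. So we may choose $M=1+\|\nabla^2\Phi\|_{L^\infty}$. Then $\varpi$ and $\tau$ are independent of the data.

The same bounds hold for $E^0$, which does not depend on $t$. This closes the induction.

*Step 4: convergence.* The difference $G^m=F^{m+1}-F^m$ satisfies

$$(\partial_t+v\cdot\nabla_x+E^m\cdot\nabla_v+\nu^m)G^m=(E^{m-1}-E^m)\cdot\nabla_vF^m+Q_+(G^{m-1},F^m+F^{m-1})-\nu[G^{m-1}]F^m .$$

The proof of Lemma 6 gives $\|\omega G^m(t)\|_{L^1}\le C\int_0^t\|\omega G^{m-1}\|_{L^1}\,ds$, with the weight $\omega$ used there. So $F^m$ converges in $L^\infty_tL^1_{x,v}$. By Step 2 it also converges locally uniformly on $[0,\tau]\times\mathcal P$.

The limit solves (1.1)–(1.2) and inherits the bounds of Steps 1 and 2. Step 3 applies to it, with $\partial_t\nabla\phi=\mathbb Qj$. So it is regular, and it satisfies (4.4) in case (b). Finally, (4.3) follows from

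$$\langle v\rangle-(\theta-\theta')|v|^2\le1+\frac1{4(\theta-\theta')}.\qquad∎$$

Proposition 7(a), Lemma 6 and (4.1) prove **Theorem 1**.

## 5. Exponential decay

From now on $\frac14<\beta<\frac12$. Put $\|f\|_*^2=\iint f^2/F_*$, so that $\|f\|_*\le C\|f\|$. Let $\Pi$ be the projection, orthogonal for this norm, onto functions of the form $(a(x)+b(x)\cdot v+\gamma(x)|v|^2)F_*$. Write $\varrho=\int F_*\,dv$.

### 5.1 Conservation laws and dissipation

Let $F$ be a regular solution with $\sup_t\|f(t)\|<\infty$. The identities below follow by differentiating along the measure-preserving flow.

Mass is conserved. Energy is conserved because

$$\frac d{dt}\iint\mathcal HF=-\int j\cdot\nabla\phi=-\frac12\frac d{dt}\|\nabla\phi\|_{L^2}^2 .$$

If $\iint f=0$ and $b\in\mathcal K$, then

$$\frac d{dt}\iint(b\cdot v)F=-\int(\varrho-\Delta\phi)\,b\cdot\nabla\phi=0 .$$

To see the last equality, integrate by parts. Use $\operatorname{div}(\varrho b)=0$, the antisymmetry of $\nabla b$, and $b\cdot n=\partial_n\phi=0$. Thus (1.5) propagates in time.

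Along characteristics,

$$\dot f+(v\cdot\nabla\phi)F_*=\mathcal Lf+Q(f,f),\qquad \mathcal Lf=Q(F_*,f)+Q(f,F_*).\tag{5.1}$$

We have $\mathcal L\Pi=0$, and the hard-sphere spectral gap [8] gives $\iint f\mathcal Lf/F_*\le-c\|(1-\Pi)f\|_*^2$. Put $\mathcal E=\|f\|_*^2+\|\nabla\phi\|_{L^2}^2$. In its derivative the terms $\pm2\int j\cdot\nabla\phi$ cancel. By (3.2) and $\beta>\frac14$,

$$\frac{d\mathcal E}{dt}+c\|(1-\Pi)f\|_*^2\le C\|f\|^3.\tag{5.2}$$

### 5.2 The hydrodynamic part

**Lemma 8.** Given $T,\kappa>0$, there are $\delta_0,C>0$ with the following property. Every regular solution on $[0,T]$ satisfying (1.5) and $\bar\mu:=\sup_{[0,T]}\|f\|\le\delta_0$ obeys

$$\int_0^T\|f\|_*^2\,dt\le\kappa\bar\mu^2+C\int_0^T\|(1-\Pi)f\|_*^2\,dt .$$

*Proof.* Suppose not. Then there are solutions with $\bar\mu_i\to0$ such that $\hat f_i=f_i/\bar\mu_i$ satisfies

$$\|\hat f_i\|\le1,\qquad \int_0^T\|\hat f_i\|_*^2\,dt\ge\kappa,\qquad \int_0^T\|(1-\Pi)\hat f_i\|_*^2\,dt\to0 .$$

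By (5.1), $(\partial_t+v\cdot\nabla_x)\hat f_i=G_i+\operatorname{div}_vG_i'$, with $\hat f_i,G_i,G_i'$ bounded in $L^2$. In this situation the averaging lemma of DiPerna and Lions [6] bounds $\int\hat f_i\psi\,dv$ in $H^{1/4}_{\rm loc}((0,T)\times\Omega)$ for each $\psi\in C_c^\infty(\mathbb R^3)$. Together with the uniform Gaussian bound, this makes the moments compact in $L^2((0,T)\times\Omega)$.

A subsequence of $\hat f_i$ therefore converges strongly to $\chi F_*\ne0$, where $\chi=a+b\cdot v+\gamma|v|^2$. Put $\hat\rho=\int\chi F_*\,dv$ and $\hat\phi=\mathcal G\hat\rho$. In the limit,

$$(\partial_t+v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v)\chi+v\cdot\nabla\hat\phi=0,$$

$$\iint\chi F_*=\iint\mathcal H\chi F_*=\iint(b'\cdot v)\chi F_*=0\qquad(b'\in\mathcal K).\tag{5.3}$$

Also $\frac d{dt}\int\hat\rho\,\psi=\int\varrho\, b\cdot\nabla\psi$ for all $\psi\in C^1(\overline\Omega)$. These relations are linear and autonomous. After mollifying in time, we may assume that $\chi$ is smooth in $t$.

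Comparing powers of $v$ gives

$$\nabla\gamma=0,\qquad \tfrac12(\nabla b+\nabla b^T)=-\partial_t\gamma\,\mathrm{Id},\qquad \partial_tb=-\nabla(a-2\gamma\Phi+\hat\phi),\qquad \partial_ta=b\cdot\nabla\Phi .$$

Thus $b$ is affine in $x$. The continuity equation, which holds up to the boundary, gives $b\cdot n=0$. Integrating $\operatorname{div}b$ over $\Omega$ shows that $\gamma$ is constant. Hence $b$ is a rigid field tangent to $\partial\Omega$.

The field $\partial_tb$ is divergence free, tangent to the boundary, and a gradient. So it vanishes. For some function $a_0(t)$, therefore,

$$\chi=a_0(t)+2\gamma\mathcal H+b\cdot v-\hat\phi.\tag{5.4}$$

Differentiating in time and using the mass constraint gives

$$\iint(\partial_t\chi)^2F_*=-\int\partial_t\hat\rho\,\partial_t\hat\phi=-\|\nabla\partial_t\hat\phi\|_{L^2}^2 .$$

So $\partial_t\chi=0$. Then $b\cdot\nabla\Phi=\partial_ta=0$, which means $b\in\mathcal K$. Now (5.3) and (5.4) give $\iint\chi^2F_*=-\|\nabla\hat\phi\|_{L^2}^2$. Hence $\chi=0$, a contradiction. ∎

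### 5.3 Trajectories do not concentrate

**Lemma 9.** Given $T,L,\kappa>0$, there are $\delta_0,C>0$ with the following property. Let $-\nabla\Phi-\nabla\phi$ be admissible on $[0,T]$, with $\sup_t\|\phi(t)\|_{C^2}\le\delta_0$. Then for all $t\in[0,T]$, all $x\in\overline\Omega$, and all bounded Borel functions $\psi\ge0$,

$$\int_0^t\!\int_{|u|<L}\psi\big(s,X(s;t,x,u)\big)\,du\,ds\le\kappa\sup\psi+C\|\psi\|_{L^1((0,T)\times\Omega)} .$$

*Proof.* Suppose not. Then there are potentials $\phi_i\to0$ in $L^\infty_tC^2_x$, points $(t_i,x_i)\to(t,x)$, and functions $0\le\psi_i\le1$ with $\|\psi_i\|_{L^1}\to0$, for which the left side is at least $\kappa$.

Let $(X^0,V^0)$ be the flow of $-\nabla\Phi$. Fix $u$ with $(x,u)\in\mathcal P$. Between reflections, put

$$\mathsf J(s)=\partial_uX^0(s;t,x,u),\qquad \mathsf P(s)=\partial_uV^0(s;t,x,u)=\dot{\mathsf J}(s).$$

Since the flow is symplectic, $\mathsf J^T\mathsf P$ is symmetric and $\ker\mathsf J\cap\ker\mathsf P=0$. Thus $\mathsf P(s_0)$ maps $\ker\mathsf J(s_0)$ isomorphically onto $(\operatorname{ran}\mathsf J(s_0))^\perp$. Expanding in a basis adapted to this kernel gives

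$$\det\mathsf J(s)=(s-s_0)^{\dim\ker\mathsf J(s_0)}(c_0+o(1)),\qquad c_0\ne0 .$$

So the zeros of $\det\mathsf J$ between reflections are isolated.

Let $\mathcal O$ be the set of $(s,u)\in(0,t)\times\{|u|<L\}$ such that $(x,u)\in\mathcal P$, the time $s$ is not a reflection time, and $\det\mathsf J\ne0$. This set is open and has full measure.

Near a point of $\mathcal O$, the maps $u\mapsto X^i(s;t_i,x_i,u)$ converge in $C^1$ to $u\mapsto X^0(s;t,x,u)$, uniformly in $s$. Indeed, there are finitely many reflections, all transversal, and the fields converge uniformly together with their spatial derivatives. This includes a possible reflection near time $t$ when $x\in\partial\Omega$.

On a small product neighbourhood, and for large $i$, these maps are therefore injective with Jacobian bounded below. The contribution of that neighbourhood is at most $C\|\psi_i\|_{L^1}\to0$. Finitely many such neighbourhoods cover $\mathcal O$ up to measure $\kappa/2$. This is a contradiction. ∎

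### 5.4 The decay estimate

**Proposition 10.** There are $\delta_0,c,C>0$ with the following property. If a regular solution on $[0,T_1]$ satisfies (1.5) and $\|f(t)\|+\|\phi(t)\|_{C^2}\le\delta_0$ on that interval, then

$$\|f(t)\|\le Ce^{-ct}\|f_0\|\qquad(0\le t\le T_1).$$

The constants do not depend on $T_1$.

*Proof.* Write $\mu(t)=\|f(t)\|$ and $\bar\mu=\sup_{[0,T]}\mu$, where $T$ will be fixed below. Equations (4.6) and (4.7) hold without the iteration indices. They give

$$\mu(t)\le\mu(0)+C\int_0^t\mu\,ds+C\sup_{s\le t}\mu(s)^2.$$

For small $\delta_0$, Gronwall's lemma yields

$$\mu(t)\le2e^{Ct}\mu(0).\tag{5.5}$$

With $r_T=C\bar\mu^2+C\int_0^T\|\nabla\phi\|_{L^\infty}\,ds$, they also give

$$|wf|(t,z)\le e^{-\nu_0t}\mu(0)+r_T+C\int_0^te^{-\nu_0(t-s)}\int k(V(s),u)|wf|(s,X(s),u)\,du\,ds .$$

Inserting this inequality into itself gives

$$\mu(T)\le C(1+T)e^{-\nu_0T}\mu(0)+Cr_T+C\sup_{t\le T,\,x,\,v}\mathcal I(t,x,v).$$

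Here, with $(X,V)(s)=Z(s;t,x,u)$,

$$\mathcal I=\int k(v,u)\int_0^t\!\int k(V(s),u')\,|wf|(s,X(s),u')\,du'\,ds\,du .$$

By (3.1), the region where $|u|>L$ or $|u'|>L$ contributes $T\bar\mu\,o(1)$ as $L\to\infty$. By (3.1) and Cauchy–Schwarz, the rest is at most

$$C\sqrt T\Big(\int_0^t\!\int_{|u|<L}\psi(s,X(s))\,du\,ds\Big)^{1/2},\qquad \psi(s,x)=\int_{|u'|<L}|wf|^2(s,x,u')\,du'.$$

We have $\sup\psi\le C_L\bar\mu^2$ and $\|\psi\|_{L^1}\le C_L\int_0^T\|f\|_*^2\,dt$, so Lemma 9 applies. Moreover, (3.5) gives $\|\nabla\phi\|_{L^\infty}\le C(\|f\|\,\|f\|_*)^{1/2}$.

Thus, for each $\kappa>0$ and for $\delta_0$ small in terms of $T$ and $\kappa$,

$$\mu(T)\le C(1+T)e^{-\nu_0T}\mu(0)+\kappa\bar\mu+C_{T,\kappa}\Big(\int_0^T\|f\|_*^2\,dt\Big)^{1/2}.$$

Fix $T$ so that the first coefficient is at most $\frac14$. By (5.5), we can then fix $\kappa$ so that $\kappa\bar\mu\le\mu(0)/12$. Square the inequality. Apply Lemma 8 with a sufficiently small parameter, and then (5.2), decreasing $\delta_0$ as needed. This gives

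$$\mu(T)^2\le\tfrac13\mu(0)^2+C\int_0^T\|(1-\Pi)f\|_*^2\,dt\le\tfrac12\mu(0)^2+C_2\big(\mathcal E(0)-\mathcal E(T)\big).$$

The quantity $\mu^2+C_2\mathcal E$ is comparable to $\mu^2$. It therefore decreases by a fixed factor over each interval of length $T$ contained in $[0,T_1]$. Estimate (5.5), started at multiples of $T$, covers the intermediate times. ∎

## 6. Proof of Theorem 2

Let $\tau$ be the time in Proposition 7(b), and let $c$ be the rate in Proposition 10. For $i\ge0$ set

$$\theta_i=\frac\beta4\Big(1+\frac1{i+1}\Big),\qquad R^{(i)}=Re^{C_3(i+1)^3},\qquad \varepsilon^{(i)}=C_4\varepsilon e^{-ci\tau},$$

where $C_3$ and $C_4$ are large fixed constants. Since $\log(R/\varepsilon)\ge\log2$,

$$\varepsilon^{(i)}\log\frac{R^{(i)}}{\varepsilon^{(i)}}\le C\varepsilon e^{-ci\tau}\big(\log(R/\varepsilon)+(i+1)^3\big)\le C\varepsilon\log(R/\varepsilon)\,e^{-ci\tau/2}.\tag{6.1}$$

We show by induction that there is a regular solution on $[0,i\tau]$ which satisfies the smallness hypothesis of Proposition 10, and for which

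$$\|f(i\tau)\|\le\varepsilon^{(i)},\qquad [F(i\tau)]_{\theta_i}\le R^{(i)}.\tag{6.2}$$

For $i=0$, the bounds (6.2) follow from the assumptions and (4.1).

Suppose the solution has been constructed up to time $i\tau$. If $\varepsilon_*$ is small, then $\varepsilon^{(i)}\le\frac12$, and by (6.1) Proposition 7(b) applies at time $i\tau$. It extends the solution to time $(i+1)\tau$. The extension is regular across the junction because $\partial_t\nabla\phi=\mathbb Qj$ on both sides.

By (4.4) and (6.1), the smallness hypothesis of Proposition 10 holds on the new interval. Applying that proposition on all of $[0,(i+1)\tau]$ gives the first bound in (6.2) for $i+1$.

On the new interval, (4.3) gives

$$[F(t)]_{\theta_{i+1}}\le CR^{(i)}e^{4(i+1)(i+2)/\beta}\le R^{(i+1)},$$

provided $C_3$ is large. This closes the induction.

The solution is therefore global, and it is unique by Lemma 6. Proposition 10 gives the decay of $f$. Estimates (4.4) and (6.1) give the decay of $\nabla_{t,x}\nabla\phi$, after halving $c$. The derivative bound follows from (4.1) and the last display, since $\theta_i>\beta/4$ for all $i$. ∎
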